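# Extended supersymmetry and integrability of Ruijsenaars–Schneider models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an $\mathcal N=4$ supersymmetric extension of the classical $n$-particle Ruijsenaars–Schneider model for an arbitrary interaction, including the elliptic one. The fermions have standard brackets and the supercharges are linear in the momenta. For the interaction $1/(x_i-x_j)$ we give closed supercharges for every $\mathcal N$ and solve the model. For $\mathcal N=2$ we prove complete integrability of an elliptic model with arbitrary coupling. Its special cases include the previously known $n$-particle models with interactions $1/x$, $\cot x$, $\coth x$, $1/\sin x$ and $1/\sinh x$.

## 1 Introduction

The Ruijsenaars–Schneider systems [1, 2] are the relativistic counterparts of the Calogero–Moser systems. Their forces depend on the velocities and there is no potential, so the usual methods of supersymmetric mechanics do not apply directly.

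Blondeau-Fournier, Desrosiers and Mathieu [3] found an integrable quantum trigonometric model with two supercharges and non-standard conjugation rules for the fermions; see also [4]. Galajinsky [5] constructed classical $\mathcal N=2$ three-body models. Krivonos and Lechtenfeld [6] reached any number of particles and any odd interaction $W$, still with $\mathcal N=2$. Kozyrev, Krivonos and Lechtenfeld [7] then proposed $\mathcal N=2$ supercharges in the form of a matrix resolvent, which close for $W=1/x$, $\cot x$ and $\coth x$.

These papers leave open the existence of $\mathcal N=4$ extensions [5, 6, 7] and the integrability of the $\mathcal N=2$ models [6, 7]. The elliptic case is also excluded in [6, 7]. Integrability was later shown for some $\mathcal N=1$ three-body systems [8]. A supersymmetric version of the $W=1/x$ equations for even $\mathcal N$ appears in [9], but it needs of order $n^2$ fermions and has a different Hamiltonian and Poisson structure.

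Here we obtain three results, each for any $n$ and with $\mathcal Nn$ standard fermions.

1. An $\mathcal N=4$ extension exists for every $W$.
2. For $W=1/x$ an extension exists for every $\mathcal N\ge2$, and it is maximally superintegrable.
3. The elliptic model with any coupling has a completely integrable $\mathcal N=2$ extension. The models of [7], and those of [6] for all five interactions listed there, are completely integrable.

Several tools are borrowed. The first construction uses the highest-weight form of the $\mathcal N=4$ algebra familiar from harmonic superspace [10], and the standard conjugacy argument for $sl(2)$ triples [11]. The second uses products of $so(\mathcal N)$ Lax operators [12] and Calogero's polynomial method [13]. The third uses the elliptic dynamical $r$-matrix [14], and its Lax matrix is a fermionic analogue of the monodromy of the bosonic Ruijsenaars chains [15].

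Section 2 fixes the setting, and Sections 3–5 treat the three results in turn. The longer calculations are in Appendices A–C.

## 2 General construction

The bosonic equations of motion are

$$\ddot x_i=2\sum_{j\ne i}\dot x_i\dot x_jW_{ij},\qquad W_{ij}=W(x_{ij}),\quad x_{ij}=x_i-x_j,\tag{2.1}$$

with $W$ odd. We work in a region where all $W_{ij}$ are smooth. Write $W=-f'/f$ with $f$ even and positive, take canonical pairs $\{x_i,\theta_j\}=\delta_{ij}$, and set

$$p_i=e^{\theta_i}\rho_i,\qquad \rho_i=\prod_{j\ne i}\sqrt{f(x_{ij})},\qquad H=\tfrac12\sum_ip_i^2 .\tag{2.2}$$

Then $H$ generates (2.1), and

$$\{x_i,p_j\}=\delta_{ij}p_j,\qquad \{p_i,p_j\}=p_ip_jW_{ij}\quad(i\ne j).\tag{2.3}$$

The integrable Ruijsenaars–Schneider interactions are

$$W(x)=\zeta(x)-\tfrac12\zeta(x+g)-\tfrac12\zeta(x-g),\qquad \zeta=\sigma'/\sigma .\tag{2.4}$$

Here $\sigma$ is the Weierstrass function or one of its degenerations $\sinh(\omega x)/\omega$ and $x$. Its zeros form the set $\Lambda$, and $g\notin\Lambda$. The five interactions of [6] arise as follows.

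| $W$ | $1/\sin x$ | $1/\sinh x$ | $1/x$ | $\coth x$ | $\cot x$ |
|---|---|---|---|---|---|
| $\sigma$ | $2\sin\frac x2$ | $2\sinh\frac x2$ | $x$ | $\sinh x$ | $\sin x$ |
| $g$ | $\pi$ | $\mathrm i\pi$ | $\to\infty$ | $\to+\infty$ | $\to\mathrm i\infty$ |

We add real fermions $\xi^a_i$, $a=1,\dots,\mathcal N$, which have zero brackets with $x$ and $\theta$ and obey

$$\{\xi^a_i,\xi^b_j\}=\delta^{ab}\delta_{ij}.\tag{2.5}$$

The customary factor $-\mathrm i$ is absorbed into the fermions. Complex conjugation therefore acts on coefficients only and keeps the order of factors.

By an *$\mathcal N$-extended model* we mean real odd functions

$$\mathcal Q^a=\sum_ip_i\Psi^a_i(x,\xi),\qquad \Psi^a_i=\xi^a_i+O(\xi^3),\qquad \{\mathcal Q^a,\mathcal Q^b\}=2\delta^{ab}\mathcal H .\tag{2.6}$$

It follows that $\mathcal H=H+O(\xi^2)$. The supercharges of [5, 6, 7] have this form. Some such requirement is needed, since $\sqrt{2H}\,\xi_1^a$ would close trivially.

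For $\mathcal N=2$ put $\psi_i=(\xi_i^1+\mathrm i\xi_i^2)/\sqrt2$ and $N_i=\psi_i\bar\psi_i$. The complex supercharges of [6] and [7] are, respectively,

$$Q=\sum_ip_i\psi_i\,e^{-\frac12\sum_{j\ne i}W_{ij}N_j},\qquad Q_{\rm res}=\sum_{i,j}p_i\Big(\frac1{1-\Pi}\Big)_{ij}\psi_j ,\tag{2.7}$$

where $\Pi_{ij}=\frac12W_{ij}(\psi_i\bar\psi_j-\psi_j\bar\psi_i)$ and $\Pi_{ii}=0$.

## 3 $\mathcal N=4$ supersymmetric Ruijsenaars–Schneider model

Introduce $\psi_i^A=(\xi_i^{2A-1}+\mathrm i\xi_i^{2A})/\sqrt2$ for $A=1,2$, and the bilinears

$$E_i=\psi^1_i\psi^2_i,\qquad F_i=\bar\psi^2_i\bar\psi^1_i,\qquad N_i=\psi^1_i\bar\psi^1_i+\psi^2_i\bar\psi^2_i .\tag{3.1}$$

Their sums $E,F,N$ form an $sl(2)$ triple:

$$\{N,E\}=2E,\qquad\{N,F\}=-2F,\qquad\{E,F\}=N.$$

We write ${\rm ad}_G=\{G,\cdot\}$ and call the eigenvalue of ${\rm ad}_N$ the weight. The fermions form doublets, $\{F,\psi^A_i\}=\epsilon^{AB}\bar\psi^B_i$ with $\epsilon^{12}=1$.

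The idea is to solve only the easy relations $\{Q^A,Q^B\}=0$ and to let $sl(2)$ generate the others. This works if $Q^A$ commutes with $E$. We first make it commute with a deformation of $E$, and then undo the deformation. The starting data are

$$q^A=\sum_ip_i\psi^A_i\exp\Big\{-\tfrac12\sum_{j\ne i}W_{ij}(N_i+N_j)\Big\},\tag{3.2}$$

$$\widetilde E=\sum_iE_i\prod_{j\ne i}\Big[1+W_{ij}N_j+\tfrac12\big(W'_{ij}+W_{ij}^2\big)N_j^2\Big].\tag{3.3}$$

For $d=4,6,\dots,4n$, let $R_d$ be the part of fermion degree $d$ of $e^{{\rm ad}_{G_{d-2}}}\cdots e^{{\rm ad}_{G_4}}\widetilde E$ (for $d=4$, of $\widetilde E$ itself). Define

$$G_d=\sum_{r\ge0}\frac{(-1)^r}{(r+1)!\,(r+2)!}\,{\rm ad}_F^{\,r+1}\,{\rm ad}_E^{\,r}R_d,\qquad \Gamma=e^{{\rm ad}_{G_{4n}}}\cdots e^{{\rm ad}_{G_4}} .\tag{3.4}$$

All these series terminate.

**Theorem 1.** *For every $n$ and every odd $W$, the functions $Q^A=\Gamma q^A$ and their complex conjugates obey*

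$$\{Q^A,Q^B\}=\{\bar Q^A,\bar Q^B\}=0,\qquad \{Q^A,\bar Q^B\}=2\delta^{AB}\mathcal H.\tag{3.5}$$

*Their real and imaginary parts, multiplied by $\sqrt2$, define an $\mathcal N=4$ model (2.6). It has $SO(4)$ R-symmetry and is symmetric under permutations of the particles.*

*Proof.* **Step 1: the starting data commute.** The variables $Y_i=x_i-N_i$ and $E_i$ have zero brackets with every $e^{\theta_j}\psi^A_j$. Hence

$$q_0^A=\sum_ie^{\theta_i}\psi^A_i,\qquad \widetilde E_0=\sum_i\rho_i(Y)^{-2}E_i$$

satisfy $\{q_0^A,q_0^B\}=\{\widetilde E_0,q_0^A\}=0$. Now apply the canonical transformation

$$\psi_i^A\to\rho_i\psi_i^A,\qquad\bar\psi_i^A\to\rho_i^{-1}\bar\psi_i^A,\qquad \theta_i\to\theta_i+\sum_jN_j\,\partial_i\log\rho_j ,\tag{3.6}$$

which fixes $x_i$ and $N_i$. We have $\partial_i\log\rho_j=-\frac12W_{ij}$ for $j\ne i$, and $\partial_i\log\rho_i=-\frac12\sum_{j\neq i}W_{ij}$. So $q_0^A$ becomes (3.2).

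Since $E_iN_i=0$, the function $\widetilde E_0$ becomes $\sum_iE_i\prod_{j\ne i}f(x_{ij})/f(x_{ij}+N_j)$. This is (3.3), because $N_j^3=0$. Thus

$$\{q^A,q^B\}=0,\qquad\{\widetilde E,q^A\}=0.\tag{3.7}$$

**Step 2: $\Gamma\widetilde E=E$.** By induction, $R_d$ has weight 2, $G_d$ has weight 0, and neither depends on $p$. The $sl(2)$ relations give

$${\rm ad}_E\,{\rm ad}_F^{\,r+1}{\rm ad}_E^{\,r}R_d={\rm ad}_F^{\,r+1}{\rm ad}_E^{\,r+1}R_d+(r+1)(r+2)\,{\rm ad}_F^{\,r}{\rm ad}_E^{\,r}R_d .$$

The sum in (3.4) therefore telescopes to $\{E,G_d\}=R_d$.

The derivation ${\rm ad}_{G_d}$ raises the fermion degree by at least $d-2$. Hence $e^{{\rm ad}_{G_d}}$ is a canonical transformation. It maps $E+R_d+O(\xi^{d+2})$ to $E+O(\xi^{d+2})$. No terms survive beyond degree $4n$, so $\Gamma\widetilde E=E$.

The map $\Gamma$ fixes $N$. It also preserves linearity in $p$, since $\{G_d,p_i\}=p_i\partial_iG_d$. Therefore $Q^A=\sum_ip_i\psi^A_i+O(\xi^3)$ is linear in $p$, and (3.7) becomes

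$$\{Q^A,Q^B\}=0,\qquad\{E,Q^A\}=0,\qquad\{N,Q^A\}=Q^A.\tag{3.8}$$

The $sl(2)$ acts only on the finite-dimensional Grassmann algebra. So each $Q^A$ is the highest vector of a doublet.

**Step 3: reality.** The Weyl automorphism $w=e^{{\rm ad}_F}e^{-{\rm ad}_E}e^{{\rm ad}_F}$ acts as ${\rm ad}_F$ on the highest vector of any doublet. Let $\tau$ be $w$ followed by complex conjugation. It preserves brackets, fixes real functions of $x$ and $p$, and acts by

$$\tau\psi^A_i=\epsilon^{AB}\psi^B_i,\qquad\tau\bar\psi^A_i=\epsilon^{AB}\bar\psi^B_i.$$

It therefore fixes $E_i,F_i,N_i$, hence $\widetilde E$ and every $G_d$, and so it commutes with $\Gamma$. From $\tau q^A=\epsilon^{AB}q^B$ we get $\tau Q^A=\epsilon^{AB}Q^B$. Equivalently,

$$\{F,Q^A\}=\epsilon^{AB}\bar Q^B .\tag{3.9}$$

**Step 4: closure.** Apply ${\rm ad}_F$ to $\{Q^A,Q^B\}=0$ and use (3.9). The index pairs $(1,1)$, $(2,2)$ and $(1,2)$ give

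$$\{Q^1,\bar Q^2\}=0,\qquad\{Q^2,\bar Q^1\}=0,\qquad\{Q^1,\bar Q^1\}=\{Q^2,\bar Q^2\}.$$

Together with the conjugate of (3.8), this is (3.5).

The whole construction is covariant under permutations and under the $SU(2)$ acting on the index $A$. The latter combines with the $SU(2)$ generated by $E,F,N$ into $SO(4)$. ∎

The first step of the recursion gives $G_4=\sum_{i\ne j}W_{ij}E_iF_j$, and hence

$$Q^A=\sum_ip_i\psi^A_i-\sum_{i\ne j}p_iW_{ij}\Big[\tfrac12(N_i+N_j)\psi^A_i+E_j\,\epsilon^{AB}\bar\psi^B_i\Big]+O(\xi^5).\tag{3.10}$$

The higher coefficients are polynomials in the $W_{ij}$ and their derivatives. No functional equation on $W$ appears.

## 4 Rational model with arbitrary $\mathcal N$

For $W=1/x$ there is a closed formula for every $\mathcal N$. Regard $\xi_i$ as a column with $\mathcal N$ entries and define

$$\ell_j(z)=1-\frac{\xi_j\xi_j^T}{z-x_j},\qquad T_i(z)=\ell_1(z)\cdots\ell_{i-1}(z),\qquad \chi_i=p_i\,T_i(x_i)\,\xi_i .\tag{4.1}$$

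The matrix $\xi_j\xi_j^T$ is antisymmetric and squares to zero, so $\ell_j$ and $T_i$ are orthogonal. Appendix A shows that

$$\{\chi^a_i,\chi^b_j\}=\frac{\chi^a_i\chi^b_j-\chi^b_i\chi^a_j+\delta^{ab}\chi_i\!\cdot\!\chi_j}{x_{ij}}\quad(i\ne j),\qquad \{\chi^a_i,\chi^b_i\}=\delta^{ab}\eta_i,\tag{4.2}$$

where $\eta_i=p_i^2-p_i\,\chi_i\cdot T_i'(x_i)\xi_i$ and $T_i'=\partial_zT_i$.

**Theorem 2.** *For $W=1/x$ and all $n$ and $\mathcal N\ge2$, the functions $\mathcal Q^a=\sum_i\chi^a_i$ define an $O(\mathcal N)$-invariant model (2.6), with*

$$2\mathcal H=\sum_iv_i,\qquad v_i=\eta_i+\sum_{j\ne i}\frac{\chi_i\cdot\chi_j}{x_{ij}} .\tag{4.3}$$

*The polynomial $P(z)=\prod_i(z-x_i)$ evolves linearly in time. There are $n$ even integrals in involution, $n-1$ further even integrals and $\mathcal Nn$ odd integrals, all independent.*

*Proof.* Sum (4.2) over $i$ and $j$. The first two terms in the numerator cancel after the exchange $i\leftrightarrow j$. This gives (2.6) and (4.3).

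Let $D^a=\{\mathcal Q^a,\cdot\}$, so that $D^aD^b+D^bD^a=-2\delta^{ab}\,d/dt$. From (2.3) and (4.2),

$$D^ax_i=-\chi_i^a,\qquad D^a\chi^b_i=\delta^{ab}v_i-\sum_{j\ne i}\frac{\chi^a_j\chi^b_i-\chi^b_j\chi^a_i}{x_{ij}} .$$

Hence $D^bP=P\sum_i\chi^b_i/(z-x_i)$, and

$$\frac{D^aD^bP}{P}=\sum_i\frac{D^a\chi^b_i}{z-x_i}+\sum_{i\ne j}\frac{\chi^a_j\chi^b_i}{(z-x_i)(z-x_j)}=\delta^{ab}\sum_i\frac{v_i}{z-x_i}.\tag{4.4}$$

The last equality follows by comparing residues.

Thus $D^aD^bP=\delta^{ab}R$, where $R=-\dot P$. For a given $b$ choose $c\ne b$. Then

$$D^bR=D^bD^cD^cP=D^cD^cD^bP=0.$$

Consequently $R$ and all $D^bP$ are conserved, and

$$P(z;t)=P(z;0)-tR(z).\tag{4.5}$$

Differentiating $\{P(z),P(z')\}=0$ twice in time gives $\{R(z),R(z')\}=0$.

Finally, $R(x_i)=v_iP'(x_i)$ and $(D^aP)(x_i)=\chi_i^aP'(x_i)$. So the coefficients of $P$, $R$ and $D^aP$ are local coordinates on the phase space. In these coordinates the flow (4.5) is a uniform translation, which gives the stated numbers of integrals. ∎

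The odd integrals can be solved for the fermions, as required by the notion of integrability in [8].

## 5 Integrable $\mathcal N=2$ elliptic model

We return to one complex fermion per particle and put

$$X_i=x_i+N_i,\qquad Y_i=x_i-N_i,\qquad u_i=X_i-Y_i,\qquad J=\sum_iu_i .$$

Choose a function $V$ with $V(x)-V(-x)=2W(x)$. Factorize $f=\varphi\bar\varphi$ by $\varphi'/\varphi=-\frac12V(x)$ and $\bar\varphi'/\bar\varphi=\frac12V(-x)$. Define

$$a_i=e^{\theta_i}\psi_i\prod_{j\ne i}\varphi(Y_{ij}),\qquad b_i=e^{\theta_i}\bar\psi_i\prod_{j\ne i}\bar\varphi(X_{ij}),\qquad Q=\sum_ia_i,\quad\bar Q=\sum_ib_i .\tag{5.1}$$

With the rescaled bracket $\langle\cdot,\cdot\rangle=\frac12\{\cdot,\cdot\}$, differentiation of (5.1) gives

$$\begin{gathered}\langle X_i,a_j\rangle=\delta_{ij}a_j,\qquad\langle Y_i,b_j\rangle=\delta_{ij}b_j,\qquad\langle a_i,b_j\rangle=V(X_i-Y_j)\,a_ib_j\quad(i\ne j),\\ u_i\langle a_i,b_i\rangle=a_ib_i,\qquad u_ia_i=u_ib_i=0 .\end{gathered}\tag{5.2}$$

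Apart from $\langle a_i,b_i\rangle$, all other brackets among $X,Y,a,b$ vanish. So $Q$ and $\bar Q$ form an $\mathcal N=2$ superalgebra, with $\mathcal H=\langle Q,\bar Q\rangle=H+O(\xi^2)$.

If $\overline{V(x)}=-V(-x)$, we can take $b_i=\overline{a_i}$. A phase rotation of the type (3.6) then brings the model to the form (2.6). The choice $V=W$ gives the first supercharge in (2.7).

For the interaction (2.4) we choose

$$V(x)=\zeta(x)-\zeta(x+g)+\kappa,\tag{5.3}$$

with a constant $\kappa$. For $\kappa=0$ this is the factorization of $f$ used by Ruijsenaars [2]. The model is real when $\sigma$ is real and $g,\kappa$ are imaginary, but the argument below holds for complex values too. For each of the five interactions in Section 2, $V=W$ is a special or limiting case of (5.3).

We call an $\mathcal N=2$ model *completely integrable* if it has $2n$ even integrals in involution with two properties:

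- $n$ of them have functionally independent bosonic parts;
- the other $n$ have no bosonic part, and their terms bilinear in the fermions are linearly independent at a generic point.

The last $n$ integrals play the role of the fermionic occupation numbers.

**Theorem 3.** *The model (5.1), (5.3) is completely integrable for all $n$, $\kappa$ and $g\notin\Lambda$, and also in the three limits of infinite $g$. So are the models of [6] for the five interactions of Section 2, and the three models of [7].*

*Proof.* **Step 1: removal of $\kappa$.** The substitution $b_i\to e^{\kappa J}b_i$ preserves the form of (5.2) and replaces $V$ by $V-\kappa$. The original Hamiltonian is a function of $J$ and of the new $\mathcal H$ and $Q\bar Q$. The integrals found below commute with all three, so we may set $\kappa=0$.

**Step 2: the Lax matrix.** Let

$$\Phi_\lambda(x)=\frac{\sigma(x+\lambda)}{\sigma(x)\sigma(\lambda)},\qquad h_i=\langle a_i,b_i\rangle+\zeta(g)\,a_ib_i .$$

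Then $u_ih_i=a_ib_i$. For a function $G(X,Y)$ with at most a simple pole at $u_i=0$, we can therefore define

$$a_ib_i\,G:=h_i\cdot(u_iG).\tag{5.4}$$

This rule respects multiplication by regular functions. With it, the formula for $\langle a_i,b_j\rangle$ in (5.2) also holds for $i=j$. The Lax matrix is

$$L(\lambda)=KC,\qquad K_{ik}=a_ib_k\,\Phi_\lambda(X_i-Y_k),\qquad C_{kj}=\Phi_\lambda(Y_k-X_j-g).\tag{5.5}$$

In particular, $K_{ii}=h_i\big(1+\zeta(\lambda)u_i\big)$. Appendix B proves that

$$\big\langle{\rm tr}\,L(\lambda)^m,\ {\rm tr}\,L(\mu)^s\big\rangle=0\qquad\text{for all }m,s,\lambda,\mu.\tag{5.6}$$

The addition formula

$$\Phi_\lambda(x)\Phi_\lambda(y)=\Phi_\lambda(x+y)\big[\zeta(x)+\zeta(y)+\zeta(\lambda)-\zeta(x+y+\lambda)\big]$$

gives

$${\rm tr}\,L(\lambda)=\Phi_\lambda(-g)\Big[\mathcal H+\big(\zeta(\lambda)-\zeta(\lambda-g)\big)Q\bar Q\Big].\tag{5.7}$$

The coefficient of $Q\bar Q$ is not constant in $\lambda$. Hence both $\mathcal H$ and $Q\bar Q$ commute with all spectral invariants of $L$. So does $J$, which commutes with every entry of $L$.

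**Step 3: independence.** Let $\mathcal I_m(\lambda)$ be the sum of the principal $m\times m$ minors of $L(\lambda)$, multiplied by $\sigma(\lambda)/\sigma(\lambda-mg)$. For index sets $I,I'$ of size $m$, Frobenius's formula [16] reads

$$\det C_{I'I}=\frac{\sigma\big(\lambda-mg+\sum_{I'}Y_k-\sum_IX_i\big)}{\sigma(\lambda)}\,\Delta_{II'},\qquad \Delta_{II'}=\pm\frac{\prod_{k<l\in I'}\sigma(Y_{kl})\prod_{i<j\in I}\sigma(X_{ij})}{\prod_{k\in I',\,i\in I}\sigma(Y_k-X_i-g)} .$$

Write $h_I=\prod_{i\in I}h_i$ and $u_I=\sum_{i\in I}u_i$. The Cauchy–Binet formula then gives

$$\begin{aligned}\mathcal I_m(\lambda)={}&\sum_Ih_I\Delta_{II}\Big[1+\big(\zeta(\lambda)-\zeta(\lambda-mg)\big)u_I\Big]\\&+\sum_{I,I'}\pm\,h_{I\cap I'}\Delta_{II'}\,a_ib_k\,\Phi_\lambda(x_{ik})\frac{\sigma(\lambda-mg-x_{ik})}{\sigma(\lambda-mg)}+O(\xi^4).\end{aligned}\tag{5.8}$$

The second sum runs over pairs with $I\setminus I'=\{i\}$ and $I'\setminus I=\{k\}$. The bosonic parts of (5.8) do not depend on $\lambda$ and are the Ruijsenaars–Schneider integrals.

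For generic $\lambda_1,\lambda_2$ we take the $2n$ integrals

$$\mathcal I_1(\lambda_1),\dots,\mathcal I_n(\lambda_1);\qquad Z_m=\mathcal I_m(\lambda_1)-\mathcal I_m(\lambda_2)\quad(m<n);\qquad J.$$

Fix a generic $x$ and consider the region $p_1\gg p_2\gg\dots\gg p_n$. The bosonic part of $\mathcal I_m$ is dominated by a nonzero multiple of $p_1^2\cdots p_m^2$. These parts are therefore independent.

For the bilinear part of $Z_m$ there are two cases.

- If $mg\notin\Lambda$, it is dominated by a nonzero multiple of $N_1+\dots+N_m$.
- If $mg\in\Lambda$, the first sum in (5.8) does not depend on $\lambda$ and drops out. The coefficients in the second sum have a double pole at $\lambda=0$, so they do not drop out. The dominant term is a nonzero combination of $\psi_m\bar\psi_{m+1}$ and $\psi_{m+1}\bar\psi_m$.

Together with $J=2\sum_iN_i$, these are $n$ linearly independent bilinear forms.

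**Step 4: infinite $g$.** In the three limits, $\zeta(g)\to\zeta_\infty=0,\,1,\,-\mathrm i$ respectively, and $\sigma(y-g)/\sigma(-g)\to e^{-\zeta_\infty y}$. Normalize $\varphi$ and $\bar\varphi$ at a fixed base point. Then $a_i$, $b_i$, $K$ and $\sigma(-g)^{m^2}\mathcal I_m$ converge locally uniformly, together with their derivatives. The limits remain in involution and commute with $\mathcal H$, $Q\bar Q$ and $J$.

The coefficient of $u_I$ in (5.8) tends to $\zeta(\lambda)+\zeta_\infty$, which is not constant. The first case of Step 3 therefore applies for every $m$.

**Step 5: the models of [7].** By Appendix C, their supercharges are $Q$ and $\bar Q$ multiplied by one function of $J$. Their Hamiltonians are thus functions of $\mathcal H$, $Q\bar Q$ and $J$, and have the same integrals. ∎

## 6 Conclusions

We have shown that $\mathcal N=4$ supersymmetry, with standard fermions and supercharges linear in the momenta, puts no restriction on the Ruijsenaars–Schneider interaction. The rational model admits any number of supersymmetries and remains exactly solvable. With $\mathcal N=2$, the whole family up to the elliptic level is completely integrable. This answers the questions on $\mathcal N=4$ extensions and on $\mathcal N=2$ integrability raised in [5, 6, 7], and covers the interactions left out of [7].

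All our results are classical. We have not shown that the models of Theorem 1 are integrable. We also do not know whether any non-zero interaction other than $1/x$ admits $\mathcal N>4$ for all $n$.

## Appendix A. Brackets of the rational model

Define $\Omega$ on $\mathbb C^{\mathcal N}\otimes\mathbb C^{\mathcal N}$ by $(\Omega t)^{ab}=t^{ba}-\delta^{ab}t^{cc}$. It commutes with $O\otimes O$ for every orthogonal $O$. The two basic relations are

$$\{\ell_j(z)\overset\otimes,\ell_j(z')\}=-\frac{[\Omega,\ell_j(z)\otimes\ell_j(z')]}{z-z'},\qquad \{\ell_j(z)\overset\otimes,p_j\xi_j\}=-\frac{\Omega\,(\ell_j(z)\otimes p_j\xi_j)}{z-x_j}.\tag{A.1}$$

To check the first, put $S=\xi_j\xi_j^T$ and use

$$\{S\overset\otimes,S\}=[\Omega,1\otimes S]=-[\Omega,S\otimes1],\qquad[\Omega,S\otimes S]=0 .$$

The last equality holds because $S^2=0$. In the second relation, both sides have the components

$$-\frac{p_j}{z-x_j}\Big(\xi_j^a\delta^{bc}-\delta^{ac}\xi_j^b+\frac{\xi_j^a\xi_j^b\xi_j^c}{z-x_j}\Big).$$

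Different $\ell_j$ commute, so the first relation also holds for each product $T_i$.

**The case $j<i$.** Write $\chi_j=T_j(x_j)\,y$ and $\chi_i=T_j(x_i)\,\ell_j(x_i)\,v$, where

$$y=p_j\xi_j,\qquad v=\ell_{j+1}(x_i)\cdots\ell_{i-1}(x_i)\,p_i\xi_i .$$

Put $\Xi=\big(T_j(x_i)\otimes T_j(x_j)\big)\,\Omega\,\big(\ell_j(x_i)v\otimes y\big)$. Exactly three brackets contribute to $x_{ij}\{\chi_i\overset\otimes,\chi_j\}$:

- $T_j$ with $T_j$ gives $-\Omega(\chi_i\otimes\chi_j)+\Xi$;
- $\ell_j$ with $y$ gives $-\Xi$;
- $p_i$ with $p_j$ gives $\chi_i\otimes\chi_j$.

Their sum is $(1-\Omega)(\chi_i\otimes\chi_j)$, which is the first formula in (4.2). The case $j>i$ follows from the symmetry of the bracket.

**The case $j=i$.** Put $T=T_i(x_i)$, $T'=T_i'(x_i)$ and $y=p_i\xi_i$. Use the limit $z'\to z$ of (A.1), the bracket $\{T,p_i\}=T'p_i$, and the orthogonality of $T$. They give

$$\{\chi_i\overset\otimes,\chi_i\}=p_i^2\,\delta+\big([\Omega,T\otimes T']+T'\otimes T-T\otimes T'\big)(y\otimes y),$$

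where $\delta$ is the tensor $\delta^{ab}$. Since $\Omega(y\otimes y)=-y\otimes y$, the second term reduces to

$$\Omega(\chi_i\otimes T'y)+T'y\otimes\chi_i=-(\chi_i\cdot T'y)\,\delta .$$

This is the second formula in (4.2).

## Appendix B. Involution of the spectral invariants

A hat means that $\lambda$ is replaced by $\mu$. We write

$$\nu=\lambda-\mu,\qquad u_{ik}=X_i-Y_k,\qquad V_{ik}=V(u_{ik}),\qquad U_{ik}=\zeta(u_{ik}+g).$$

### Two identities

Fay's identity [16] and its degeneration are

$$\Phi_\lambda(x)\Phi_\mu(y)=\Phi_\nu(x)\Phi_\mu(x+y)-\Phi_\nu(-y)\Phi_\lambda(x+y),$$

$$\Phi_\lambda(x)\Phi_{-\nu}(x)=\big(\zeta(\lambda)-\zeta(\nu)\big)\Phi_\mu(x)-\Phi'_\mu(x).\tag{B.1}$$

We also need the following identity in four independent variables $X_i,X_j,Y_k,Y_l$:

$$\begin{aligned}&\Phi_\lambda(u_{ik})\Phi_\mu(u_{jl})\big[\zeta(u_{il})-\zeta(u_{jk})-\zeta(X_{ij})-\zeta(Y_{kl})\big]\\&\qquad=-\Phi_\nu(X_{ij})\Phi_\lambda(u_{jk})\Phi_\mu(u_{il})+\Phi_\nu(Y_{lk})\Phi_\lambda(u_{il})\Phi_\mu(u_{jk}).\end{aligned}\tag{B.2}$$

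As functions of $X_i$, both sides have the multipliers of $\Phi_\lambda$. Their residues at $X_j$ agree, and both residues at $Y_k$ vanish. Their residues at $Y_l$ agree by Fay's identity. An entire function with these multipliers vanishes for $\lambda\notin\Lambda$, which proves (B.2). The degenerate cases follow by taking limits.

### Brackets with $h_i$

The Jacobi identity and (5.2) give $\langle X_j,h_i\rangle=\langle Y_j,h_i\rangle=\delta_{ij}h_i$ and, for $j\ne i$,

$$\begin{gathered}\langle h_i,a_j\rangle=-V_{ji}h_ia_j,\qquad\langle h_i,b_j\rangle=V_{ij}h_ib_j,\qquad\langle h_i,h_j\rangle=(V_{ij}-V_{ji})h_ih_j,\\ \langle h_i,a_i\rangle=\zeta(g)h_ia_i,\qquad\langle h_i,b_i\rangle=-\zeta(g)h_ib_i .\end{gathered}\tag{B.3}$$

For example, $\langle\langle a_i,b_i\rangle,a_j\rangle=-\langle V_{ji}a_jb_i,a_i\rangle=-V_{ji}a_j\langle a_i,b_i\rangle$. The formula for $\langle h_i,h_j\rangle$ follows by applying the derivation $\langle h_i,\cdot\rangle$ to the definition of $h_j$. The two terms containing $V_{ij}V_{ji}$ cancel.

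### Exchange relation for $K$

With matrix units $e_{ij}$, define

$$r^\pm(Z)=\zeta(\nu)\sum_ie_{ii}\otimes e_{ii}+\sum_{i\ne j}\big[\Phi_\nu(Z_{ij})\,e_{ij}\otimes e_{ji}\pm\zeta(Z_{ij})\,e_{ii}\otimes e_{jj}\big].$$

The subscript $(ik,jl)$ denotes the coefficient of $e_{ik}\otimes e_{jl}$. We claim that

$$\langle K_{ik},\hat K_{jl}\rangle=\big(r^+(X)\,K\otimes\hat K-K\otimes\hat K\,r^-(Y)\big)_{ik,jl}+(U_{jk}-U_{il})K_{ik}\hat K_{jl}.\tag{B.4}$$

**(a) $i\ne j$ and $k\ne l$.** By (5.2) and (B.3), the left side is

$$a_ib_ka_jb_l\,(V_{il}-V_{jk})\,\Phi_\lambda(u_{ik})\Phi_\mu(u_{jl}).$$

If a row index equals a column index, this is read with the rule (5.4); the resulting poles are simple. Now insert $V_{il}=\zeta(u_{il})-U_{il}$ and apply (B.2). The relations $a_ib_ka_jb_l=-a_jb_ka_ib_l=-a_ib_la_jb_k$ turn the result into (B.4).

**(b) $i=j=k\ne l$.** Both sides are multiples of $h_ia_ib_l$, and in this product $X_i=Y_i$. With all functions evaluated at $u_{il}$, the coefficients on the left and on the right are

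$$\big[V+\zeta(g)+\zeta(\lambda)\big]\Phi_\mu-\Phi_\mu'\qquad\text{and}\qquad\big[V+\zeta(g)+\zeta(\nu)\big]\Phi_\mu+\Phi_\lambda\Phi_{-\nu}.$$

They agree by (B.1).

**(c) $i=k=l\ne j$.** Both sides are multiples of $-h_ia_jb_i$. The coefficients are those of case (b), evaluated at $u_{ji}$.

**(d) Remaining cases.** The cases $i=j=l\ne k$ and $j=k=l\ne i$ follow from (b) and (c), since (B.4) is antisymmetric under the exchange of the two matrices. If $i=j\notin\{k,l\}$, every term contains $a_i^2=0$. If $k=l\notin\{i,j\}$, every term contains $b_k^2=0$. If all four indices coincide, the right side vanishes, and the left side is proportional to $\langle h_i,a_ib_i\rangle=0$.

### Exchange relation for $C$

Write $C'_{ki}=\Phi'_\lambda(Y_k-X_i-g)$. Then

$$\begin{aligned}\big(r^-(Y)\,C\otimes\hat C-C\otimes\hat C\,r^+(X)\big)_{ki,lj}={}&(U_{jk}-U_{il})C_{ki}\hat C_{lj}\\&+(\delta_{kl}-\delta_{ij})\big(C'_{ki}\hat C_{lj}-C_{ki}\hat C'_{lj}\big).\end{aligned}\tag{B.5}$$

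For $k\ne l$ and $i\ne j$, this is (B.2) with $(X_i,X_j,Y_k,Y_l)$ replaced by $(Y_k-g,\,Y_l-g,\,X_i,\,X_j)$. The cases $k=l$ and $i=j$ are its limits $Y_l\to Y_k$ and $X_j\to X_i$. They use the expansions $\Phi_\nu(\varepsilon)=1/\varepsilon+\zeta(\nu)+O(\varepsilon)$ and $\zeta(\varepsilon)=1/\varepsilon+O(\varepsilon)$.

The entries of $C$ and $\hat C$ commute with each other, and

$$\langle K_{ik},\hat C_{lj}\rangle=-(\delta_{kl}-\delta_{ij})K_{ik}\hat C'_{lj}.\tag{B.6}$$

### Traces

Let $A=CL^{m-1}$ and $B=L^{m-1}K$. Then

$$\tfrac1m\,d\,{\rm tr}L^m={\rm tr}(A\,dK+B\,dC),\qquad KA=BC,\qquad AK=CB.\tag{B.7}$$

Define $\hat A$ and $\hat B$ in the same way, with the exponent $s$. Put

$$\Theta=\sum_{i,j,k,l}(\delta_{kl}-\delta_{ij})B_{ik}\hat B_{jl}\big(C'_{ki}\hat C_{lj}-C_{ki}\hat C'_{lj}\big).$$

Contract (B.4) with $A_{ki}\hat A_{lj}$, and (B.5) with $B_{ik}\hat B_{jl}$. By (B.7), the $r$-matrix terms in the two contractions are opposite and the $U$ terms are equal. Hence

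$$\sum A_{ki}\hat A_{lj}\langle K_{ik},\hat K_{jl}\rangle=-\Theta .$$

By (B.7) again, $A_{ki}K_{ik}$ may be replaced by $B_{ik}C_{ki}$ whenever either $i$ or $k$ is summed freely. This applies to each term of (B.6), and gives

$$\sum\Big(A_{ki}\hat B_{jl}\langle K_{ik},\hat C_{lj}\rangle+B_{ik}\hat A_{lj}\langle C_{ki},\hat K_{jl}\rangle\Big)=\Theta .$$

The two contributions cancel, which proves (5.6).

## Appendix C. Relation to the resolvent supercharges

Let $c=0,-1,1$ for $W=1/x,\ \cot x,\ \coth x$ respectively, and put $s_j=-N_j/2$. We show that the supercharges (2.7) are related by

$$Q_{\rm res}=Q\Big/\cosh\Big(\sqrt c\,\sum_js_j\Big).\tag{C.1}$$

This formula is due to [7], where it was proved for $c=0$ and checked to twentieth order for $c\ne0$. The following argument holds to all orders.

Fix $i$ and consider $t(z)=\prod_{j\ne i}\big(1+s_jW(z-x_j)\big)$. Let $t_j$ be its residue at $x_j$. The difference $t(z)-\sum_{j\ne i}t_jW(z-x_j)$ is entire and bounded, hence constant. Averaging over the two directions in which $W\to\pm\sqrt c$ shows that the constant is $\cosh\big(\sqrt c\sum_{j\ne i}s_j\big)$.

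Now set $z=x_i$ and multiply by $\psi_i$, which annihilates $s_i$. With $\gamma_i=\exp\sum_{j\ne i}W_{ij}s_j$ we obtain

$$\psi_i\Big(\gamma_i-\sum_{j\ne i}W_{ij}s_j\gamma_j\Big)=\psi_i\cosh\Big(\sqrt c\,\sum_js_j\Big).$$

The left side equals $\sum_j(1-\Pi)_{ij}\gamma_j\psi_j$. Since $Q=\sum_ip_i\gamma_i\psi_i$, inverting $1-\Pi$ gives (C.1). Complex conjugation gives the same relation for $\bar Q$.
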